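\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma*}{Lemma}

\title[Collapse of random triangular groups]
{Collapse of random triangular groups:\\ two union bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Antoniuk, \L uczak and \'Swi\c{a}tkowski proved that, for a large enough
constant $C$, a group with $n$ generators and at least $Cn^{3/2}$ random
relations of length three is trivial with probability $1-o(1)$. Their
proof rests on a theorem about the giant component of a random
intersection graph. In this note we obtain their result, with a slightly
better constant, directly from two union bounds.
\end{abstract}

\maketitle

Let $S$ be a set of $n$ generators, and call the $2n$ elements of
$S\cup S^{-1}$ \textit{letters}. A word $cd$ of two letters is
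\textit{reduced} if $c\neq d^{-1}$, and a word $abc$ is
\textit{cyclically reduced} if $ab$, $bc$ and $ca$ are all reduced. We
write $\mathcal{T}$ for the set of cyclically reduced words of length
three and put $N=|\mathcal{T}|$, so that $N<8n^3$.

A \textit{random triangular group} is a group $\langle S|R\rangle$ whose
set of relations $R\subseteq\mathcal{T}$ is drawn at random. It is
denoted by $\Gamma(n,p)$ when the words of $\mathcal{T}$ enter $R$
independently, each with probability $p$, and by $\Gamma(n,t)$ when $R$
is a uniformly random $t$-element subset of $\mathcal{T}$. An event holds
\textit{a.a.s.}\ if its probability is $1-o(1)$ as $n\to\infty$.
Throughout the note $n$ is assumed to be sufficiently large.

The model goes back to \.Zuk \cite{Z2003}. Like the random groups of
Gromov \cite{G1993}, it has a phase transition at density $1/2$: for
fixed $\varepsilon>0$ the group $\Gamma(n,t)$ is a.a.s.\ infinite and
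hyperbolic if $t\le n^{3/2-\varepsilon}$, and a.a.s.\ trivial if
$t\ge n^{3/2+\varepsilon}$ (see \cite{Z2003,O2005}). Antoniuk, \L uczak
and \'Swi\c{a}tkowski \cite{ALS2014} showed that the collapse occurs
already for $p\ge C_1n^{-3/2}$ and for $t\ge C_2n^{3/2}$, where $C_1$ and
$C_2$ are absolute constants; their proof is written for $C_1=1.2$. We
give a simpler proof of both statements, in the following form.

\begin{theorem}\label{th1}
If $p\ge n^{-3/2}$, then $\Gamma(n,p)$ is trivial with probability at
least $1-\exp(-\sqrt n/5)$. In particular, it is a.a.s.\ trivial.
\end{theorem}

\begin{theorem}\label{th2}
If $8n^{3/2}\le t\le N$, then $\Gamma(n,t)$ is a.a.s.\ trivial.
\end{theorem}

The only earlier proof known to us is that of \cite{ALS2014}. There the
generators are split into two halves, which supply the vertices and the
features of a random intersection graph. A theorem of Behrisch
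\cite{B2007} provides a component containing more than half of the
vertices, and further relations kill first this component and then the
other generators. (Gundert and Wagner \cite{GW2016} use giant components
in a similar way for random $2$-complexes.)

We keep from \cite{ALS2014} the plan of exposing the relations in two
stages, the first of which makes many letters equal. We also keep the
classical observation that two relations $acd$ and $bcd$ force $a=b$ (see
\cite[Section 2.1]{O2004}). However, we use the second stage only to
compare two given letters. For this any positive fraction of equal
letters is enough, and the lemma below finds such a fraction without any
result on random graphs. The device behind it, a union bound over all
pairs of large disjoint sets, is standard in the study of long paths in
random graphs; see Ben-Eliezer, Krivelevich and Sudakov \cite{BKS2012}
and \cite[Sections 2.2 and 3.2]{K2015}.

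\begin{lemma*}
Let $p\ge n^{-3/2}$, let $V$ be a fixed set of $2n-2$ letters, and let
$R_V$ consist of those relations of $\Gamma(n,p)$ whose first letter is
in $V$. Then, with probability at least $1-\exp(-n/20)$, at least $n/2$
letters of $V$ represent the same element of $\langle S|R_V\rangle$.
\end{lemma*}

\begin{proof}
Put $k=\lfloor 3n/4\rfloor$, and let $A,B\subseteq V$ be disjoint sets of
size $k$. Say that a reduced word $cd$ \textit{links} $A$ and $B$ if
$acd\in R_V$ and $bcd\in R_V$ for some $a\in A$ and $b\in B$. In this
case $a=b$ in $\langle S|R_V\rangle$.

The word $vcd$ belongs to $\mathcal{T}$ for every letter $v$ other than
$c^{-1}$ and $d^{-1}$. As $A$ and $B$ are disjoint, $cd$ links them with
probability at least
$$\big(1-(1-n^{-3/2})^{k-2}\big)^2=(1+o(1))\frac{k^2}{n^3}
=\frac{9+o(1)}{16n}\,.$$
For the $2n(2n-1)$ reduced words $cd$ these events are independent, since
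they depend on disjoint subsets of $\mathcal{T}$. There are at most
$3^{2n}$ pairs $(A,B)$, and $\ln 9<2.198$. Hence the probability that
some pair is linked by no word is at most
$$9^n\exp\big(-(9/4+o(1))n\big)\le\exp(-n/20).$$

Suppose that every pair is linked. Write the letters of $V$ in a row so
that those representing the same element of $\langle S|R_V\rangle$ form a
consecutive block. One of the first $k$ letters is equal in this group to
one of the last $k$. These two letters and all those between them lie in
one block, which therefore has length at least $|V|-2k+2\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Fix two distinct letters $x,y$, and let $V$ be the set of the other
letters. Expose $R_V$, and suppose that, as in the Lemma, there is a set
$L$ of at least $n/2$ letters which all represent one element $g$ of
$\langle S|R_V\rangle$. Fix such a set $L$.

At least $(|L|-1)(|L|-2)\ge(n/2-2)^2$ words $xab$ with $a,b\in L$ are
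cyclically reduced. None of them has been exposed, because $x\notin V$.
So the conditional probability that none of them is in $R$ is at most
$$(1-p)^{(n/2-2)^2}\le\exp(1-\sqrt n/4).$$
If one of them is in $R$, then $x=g^{-2}$ in $\Gamma(n,p)$. The same
applies to $y$, and therefore
$$\Pr\big(x\ne y\text{ in }\Gamma(n,p)\big)
\le\exp(-n/20)+2\exp(1-\sqrt n/4).$$

Summing over the $\binom{2n}{2}$ pairs $\{x,y\}$, we see that with
probability at least $1-\exp(-\sqrt n/5)$ all letters represent the same
element $h$ of $\Gamma(n,p)$. Then $h^2=e$, since a generator and its
inverse are both letters. Moreover $R\neq\emptyset$, as distinct letters
are not equal in the free group, and any relation gives $h^3=e$. Thus
$h=e$, and the group is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $f(t)$ be the probability that $\Gamma(n,t)$ is nontrivial. A uniform
set of $t+1$ relations is obtained by adding a random new relation to a
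uniform set of $t$ relations, so $f$ is nonincreasing. Let $R$ be the set
of relations of $\Gamma(n,p)$ with $p=n^{-3/2}$. Since
$\mathbb{E}|R|=Np\le t$, Markov's inequality gives
$\Pr(|R|\ge t+1)\le t/(t+1)$. Given its size, $R$ is uniformly
distributed, so by Theorem \ref{th1}
$$\exp(-\sqrt n/5)\ge\mathbb{E}f(|R|)\ge f(t)\Pr(|R|\le t)
\ge\frac{f(t)}{t+1}\,.$$
Hence $f(t)\le 8n^3\exp(-\sqrt n/5)$, which tends to $0$.
\end{proof}

For $p=n^{-3/2}$ the exponent in Theorem \ref{th1} has the right order.
Indeed, at most $24n^2$ words of $\mathcal{T}$ contain a given generator
or its inverse. With probability at least $\exp(-(24+o(1))\sqrt n)$ none
of them is a relation, and then the group maps onto $\mathbb{Z}$.

We have not tried to optimize the constants. Antoniuk, Friedgut and
\L uczak \cite{AFL2017} proved that the collapse has a sharp threshold.
Our argument does not locate this threshold, and it has no bearing on the
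conjecture of \cite{ALS2014} that $\Gamma(n,t)$ is a.a.s.\ infinite when
$t\le cn^{3/2}$ and $c>0$ is small.

\medskip
We close with relations of a fixed length $\ell\ge3$, an extension
indicated at the end of \cite{ALS2014} and treated for densities above
$1/2$ by Ashcroft and Roney-Dougal \cite{AR2017}. Let each cyclically
reduced word of length $\ell$ be a relation independently with
probability $p\ge n^{-\ell/2}$. In the Lemma, replace the words $cd$ by
the $2n(2n-1)^{\ell-2}$ reduced words of length $\ell-1$. Each of them
links $A$ and $B$ with probability at least $(9/16+o(1))n^{2-\ell}$, so
the first union bound still holds. In the second one, replace the words
$xab$ by the cyclically reduced words $xa_1\cdots a_{\ell-1}$ with all
$a_i\in L$, of which there are at least $(n/2-2)^{\ell-1}$. It follows
that a.a.s.\ all letters represent one element $h$, and $h^2=h^\ell=e$.
For odd $\ell$ the group is then trivial. For even $\ell$ it is
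$\mathbb{Z}/2\mathbb{Z}$, since word length modulo $2$ defines a
homomorphism onto that group.

\end{document}
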